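\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.8cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,stmaryrd,enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand\type{\mathrm{TYPE}}
\newcommand\kind{\mathrm{KIND}}
\newcommand\SN{\mathrm{SN}}
\newcommand\FV{\mathrm{FV}}
\newcommand\dom{\mathrm{dom}}
\newcommand\ar{\mathrm{ar}}
\newcommand\cD{\mathcal{D}}
\newcommand\cI{\mathcal{I}}
\newcommand\cR{\mathcal{R}}
\newcommand\cS{\mathcal{S}}
\newcommand\bC{\mathbb{C}}
\newcommand\bF{\mathbb{F}}
\newcommand\bK{\mathbb{K}}
\newcommand\I[1]{\llbracket #1\rrbracket}
\newcommand\nf[1]{#1{\downarrow}}
\newcommand\all[3]{\forall #1{:}#2,\,#3}
\newcommand\abs[3]{\lambda #1{:}#2,\,#3}
\newcommand\call{\mathrel{\tilde{>}}}
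\newcommand\lpr{\lambda\Pi/\cR}

\title{A Short Proof of the Dependency Pairs Theorem\\
for Dependent Type Theory Modulo Rewriting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Dependency pairs reduce the termination of a rewriting system to the
absence of infinite sequences of function calls. Blanqui, Genestier and
Hermant established such a reduction for the $\lambda\Pi$-calculus
modulo rewriting. We give a shorter, self-contained proof of their
theorem. We describe a type by the sequences of arguments that it
accepts, prove one adequacy lemma, and apply it to a minimal
counterexample. The proof also shows that one hypothesis of the theorem,
the preservation of typing by reduction, is not needed.
\end{abstract}

\section{Introduction}

A type-checker for dependent types compares types by computing with
them, so it relies on the termination of computations. When users may
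add their own rewriting rules, termination has to be established again
for each set of rules. This calls for general criteria, with proofs that
are easy to check.

This paper is about the $\lambda\Pi$-calculus modulo rewriting, $\lpr$,
the type theory behind \textsc{Dedukti} \cite{cousineau07}. In this
calculus, a set $\cR$ of rules may define types as well as functions,
and takes part in type conversion together with $\beta$-reduction.

The criterion that we consider uses the dependency pairs of Arts and
Giesl \cite{arts00}, which record the calls made by the right-hand side
of each rule. A first-order system terminates when no infinite chain of
such calls exists. Kusakari and Sakai \cite{kusakari07} carried this
over to simply-typed rewriting by means of Tait's computability method
\cite{tait67}.

For dependent types, Wahlstedt \cite{wahlstedt07} derived weak
normalization from the well-foundedness of the call relation, for rules
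that match on constructors. In \cite{blanqui05}, Blanqui obtained strong
normalization for rules whose right-hand sides lie in a computability
closure, in which calls decrease in a fixed ordering. The two approaches
were combined in \cite{blanqui18}, and then by Blanqui, Genestier and
Hermant in \cite{bgh19} (see also Genestier's thesis
\cite{genestier20}). The main result of \cite{bgh19}, its Theorem~11,
says that typable terms are strongly normalizing if reduction is locally
confluent and preserves typing, $\cR$ is well-structured and accessible,
and there is no infinite chain of dependency pairs on computable
arguments. Its proof develops Girard's reducibility candidates
\cite{girard89} for a type interpretation, draws on the meta-theory of
typing \cite{blanqui01}, and ends with three nested inductions.

In this paper, we prove that theorem by a more direct computability
argument, based on two observations. First, the interpretation of a type
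$T$ under a substitution $\sigma$ splits into two independent parts. One
is a set of argument sequences, the \emph{spines}, which depends only on
the normal form of $T\sigma$. The other is a single bit, which says
whether $T$ ends in a sort. Invariance under conversion and substitution
is evident for the first part and is a syntactic check for the second.
Neither requires reduction to preserve typing, so this hypothesis
disappears. Second, an adequacy lemma that names the function calls on
which it depends can be read backwards: it extracts a non-computable
call from any non-computable right-hand side. A minimal non-computable
call therefore cannot exist.

\subsubsection*{Outline}

The main result is Theorem~\ref{thm-dp}. Section~\ref{sec-terms} recalls
the calculus. Section~\ref{sec-interp} describes the interpretation of
types in terms of spines. Section~\ref{sec-dp} states the conditions on
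$\cR$ and proves the theorem. No lemma of \cite{bgh19} is used, and the
only result about rewriting that we import is Newman's lemma.
Section~\ref{sec-comp} compares the two proofs and gives the origin of
the techniques, and Section~\ref{sec-conclu} concludes.

\section{Terms and types}
\label{sec-terms}

We follow the notations of \cite{bgh19}. Terms, taken up to renaming of
bound variables, are given by
\[ t ::= s \mid x \mid f \mid \all xtt \mid t\,t \mid \abs xtt \]
where $s\in\{\type,\kind\}$ is a sort, $x$ a variable and $f\in\bF$ a
symbol. The kinds are the terms $\all{\vec x}{\vec A}\type$; they form
the set $\bK$. The arity $\ar(T)$ is the number of leading $\forall$'s
in $T$. The substitution $[\vec x\mapsto\vec a,\sigma]$ maps $\vec x$ to
$\vec a$ and agrees with $\sigma$ elsewhere; we omit $\sigma$ when it is
the identity. Substitution avoids capture: $(\all xAB)\sigma$ is a
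product $\all z{A\sigma}{B'}$ with
$B'[z\mapsto a]=B[x\mapsto a,\sigma]$ for all $a$, and similarly for
abstractions.

We fix a set $\cR$ of rules $f\vec l\to r$ with
$\FV(r)\subseteq\FV(\vec l)$. A symbol is \emph{defined} if it heads the
left-hand side of a rule. The relation $\to$, on all terms, is the union
of $\beta$-reduction and of the closure of $\cR$ by substitution and
context. A \emph{reduct} is reached in zero or more steps, an
\emph{immediate reduct} in one step. We write $t\downarrow u$ if $t$ and
$u$ have a common reduct, and $\SN$ for the set of terminating terms.

\begin{figure}[t]
\caption{The typing relation of $\lpr$}\label{fig-typ}
\begin{gather*}
\text{(ax)}\ \frac{}{\vdash\type:\kind}\qquad
\text{(fun)}\ \frac{\vdash\Theta_f:s_f}{\vdash f:\Theta_f}\qquad
\text{(var)}\ \frac{\Gamma\vdash A:s\quad x\notin\dom(\Gamma)}
  {\Gamma,x:A\vdash x:A}\\[2mm]
\text{(weak)}\ \frac{\Gamma\vdash A:s\quad\Gamma\vdash b:B\quad
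  x\notin\dom(\Gamma)}{\Gamma,x:A\vdash b:B}\qquad
\text{(prod)}\ \frac{\Gamma\vdash A:\type\quad\Gamma,x:A\vdash B:s}
  {\Gamma\vdash\all xAB:s}\\[2mm]
\text{(abs)}\ \frac{\Gamma,x:A\vdash b:B\quad\Gamma\vdash\all xAB:s}
  {\Gamma\vdash\abs xAb:\all xAB}\qquad
\text{(app)}\ \frac{\Gamma\vdash t:\all xAB\quad\Gamma\vdash u:A}
  {\Gamma\vdash tu:B[x\mapsto u]}\\[2mm]
\text{(conv)}\ \frac{\Gamma\vdash t:A\quad A\downarrow B\quad
  \Gamma\vdash B:s}{\Gamma\vdash t:B}
\end{gather*}
\end{figure}

Each symbol $f$ comes with a term $\Theta_f$ and a sort $s_f$, and
typing is defined in Figure~\ref{fig-typ}. We call $t$ the
\emph{subject} of $\Gamma\vdash t:T$, and say that $f$ is \emph{well
declared} if $\vdash\Theta_f:s_f$. In that case $\Theta_f$ is closed,
since every rule preserves the property that the free variables of $t$
and $T$ are declared in $\Gamma$. Bound variables obey the usual
convention. In particular, the variable bound by (prod) or (abs) is not
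free in $\Gamma$ or $A$, and in $\all{\vec x}{\vec T}U$ the $x_i$ are
distinct and $x_i$ is not free in $T_1,\dots,T_i$.

\medskip\noindent{\bf Assumption:} From now on, $\to$ is locally
confluent. By Newman's lemma \cite{newman42}, each $t\in\SN$ then has
exactly one normal form, written $\nf t$.

\section{Interpretation of types by spines}
\label{sec-interp}

The hypotheses of the theorem mention the interpretation of
\cite[Definition~2]{bgh19}, so we keep it unchanged. We write
$\Pi a\in P.\,Q(a)$ for $\{t\mid ta\in Q(a)\text{ for all }a\in P\}$.

\begin{definition}[Interpretation of types]\label{def-interp}
Given a partial function $I$ from terms to sets of terms, let $F(I)$ be
the following partial function. It is defined at $T$ if $T\in\SN$ and,
for every reduct $\all xAB$ of $T$, $I$ is defined at $A$ and at
$B[x\mapsto a]$ for all $a\in I(A)$. Its value is then
$\Pi a\in I(A).\,I(B[x\mapsto a])$ if $\nf T=\all xAB$, and $\SN$ if
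$\nf T$ is not a product. Let $\cI$ be the least fixpoint of $F$ and
$\cD$ the domain of $\cI$. We put
\[
\I T_\sigma=\begin{cases}
\cD & \text{if $T$ is a sort,}\\
\Pi a\in\I A_\sigma.\,\I K_{[x\mapsto a,\sigma]}
  & \text{if $T=\all xAK$ with $K\in\bK$,}\\
\cI(T\sigma) & \text{if $T\notin\bK\cup\{\kind\}$ and $T\sigma\in\cD$,}\\
\SN & \text{otherwise.}
\end{cases}
\]
We write $\sigma\models\Gamma$ if $x\sigma\in\I A_\sigma$ for all $x:A$
in $\Gamma$.
\end{definition}

The clause for $F(I)(T)$ consults only values of $I$ that it requires to
be defined. So $F$ is monotone for inclusion, and $\cI$ is the union of
the transfinite iterates of $F$ from the empty function. If $T\in\cD$
and $\nf T=\all xAB$, then $A$ and the $B[x\mapsto a]$ with $a\in\cI(A)$
enter the domain at earlier stages than $T$. By \emph{induction on
$\cD$} we mean induction on this stage. Note also that the sorts belong
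to $\cD$, and that $\I T_\sigma$ depends only on the values of $\sigma$
on $\FV(T)$.

We will have to prove that some terms are in $\SN$ and that others are
in $\cD$. Directly from their definitions, both sets are included in
$\SN$, are closed under reduction, and contain every non-product whose
immediate reducts they contain. One lemma thus serves for both. A
\emph{head step} from $h\vec a$ is the contraction of a redex
$ha_1\dots a_k$ with $k\ge0$.

\begin{lemma}[Head steps]\label{lem-head}
Let $X$ be $\SN$ or $\cD$, let $h$ be a variable, a symbol or a
terminating abstraction, and let $\vec a$ be terminating terms. If
$h\vec a\notin X$, then some steps inside $h$ and $\vec a$, followed by
one head step, lead to a term outside $X$. In particular, $h\vec a\in X$
if $h$ is a variable or an undefined symbol.
\end{lemma}

\begin{proof}
As $h\vec a$ is not a product, it has an immediate reduct outside $X$.
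If the step is not a head step, it takes place inside the abstraction
$h$ or inside some $a_i$, and we repeat the argument. This can happen
only finitely many times.
\end{proof}

\begin{definition}[Spines]
The set $\cS(T)$ of \emph{spines} of $T\in\cD$ is defined by induction
on $\cD$. If $\nf T$ is not a product, the only spine is the empty
sequence. If $\nf T=\all xAB$, the spines are the sequences $a\vec v$
with $a\in\cI(A)$ and $\vec v\in\cS(B[x\mapsto a])$.
\end{definition}

Both $\cI(T)$ and $\cS(T)$ are determined by $\nf T$, so they are the
same for joinable elements of $\cD$.

\begin{lemma}\label{lem-spine}
For all $T\in\cD$:
\begin{enumerate}[(a)]
\item $t\in\cI(T)$ iff $t\vec a\in\SN$ for all $\vec a\in\cS(T)$;
\item $T$ has a spine, all terms in its spines terminate, and $\cI(T)$
  contains the variables;
\item $\cS(T)$ is closed under reduction of the terms of a spine.
\end{enumerate}
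\end{lemma}

\begin{proof}
By induction on $\cD$. The only case to consider is $\nf T=\all xAB$,
where (a) follows from (a) for the $B[x\mapsto a]$. By (a) and (b) for
$A$, the set $\cI(A)$ is non-empty, included in $\SN$ and closed under
reduction. With (b) for the $B[x\mapsto a]$, this gives the first two
claims of (b), and the third follows by (a) and Lemma~\ref{lem-head}.
For (c), let $a\vec v\in\cS(T)$. If $a\to a'$, then $a'\in\cI(A)$, and
$B[x\mapsto a']$ has the same spines as $B[x\mapsto a]$, of which it is
a reduct. Reductions in $\vec v$ are covered by the induction
hypothesis.
\end{proof}

The same description holds for products that are not in normal form.

\begin{lemma}[Products]\label{lem-prod}
We have $\all xAB\in\cD$ iff $A\in\cD$ and $B[x\mapsto a]\in\cD$ for all
$a\in\cI(A)$. The spines of $\all xAB$ are then the sequences $a\vec v$
with $a\in\cI(A)$ and $\vec v\in\cS(B[x\mapsto a])$.
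\end{lemma}

\begin{proof}
The condition is necessary by definition. Assume that it holds. Taking
$a=x$ shows that $B$ terminates, so $\all xAB$ does. Every reduct of
$\all xAB$ is $\all x{A'}{B'}$ with $A\to^*A'$ and $B\to^*B'$. Hence
$A'\in\cD$ and $\cI(A')=\cI(A)$. For $a$ in this set, $B'[x\mapsto a]$
is a reduct of $B[x\mapsto a]$, so it is in $\cD$ and has the same
spines. Both claims follow.
\end{proof}

It remains to account for kinds, whose interpretation ends in $\cD$
instead of $\SN$.

\begin{definition}[Levels]
A term has \emph{level} 0 if it contains no sort and all its symbols are
well declared. It has level 1 if it is $\all{\vec x}{\vec A}\type$ with
$\vec A$ of level 0. The term $\kind$ has level 2, and other terms have
no level. Let $X_T$ be $\SN$ if $T$ has level 0, and $\cD$ otherwise.
\end{definition}

If $\all xAB$ has a level, then this level is 0 or 1, it is also the
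level of $B$, and $A$ has level 0. Substituting terms of level 0 does
not change the level of a term. We use these facts without mention.

\begin{lemma}\label{lem-char}
Let $P$ have a level and let $P\sigma\in\cD$.
\begin{enumerate}[(a)]
\item Suppose $P=\all{\vec x}{\vec T}U$. For $|\vec a|=|\vec x|$, write
  $\theta=[\vec x\mapsto\vec a,\sigma]$. If
  $\theta\models\vec x:\vec T$, then $U\theta\in\cD$. The spines of
  $P\sigma$ are the sequences $\vec a\vec v$ such that
  $\theta\models\vec x:\vec T$ and $\vec v\in\cS(U\theta)$.
\item $t\in\I P_\sigma$ iff $t\vec a\in X_P$ for all
  $\vec a\in\cS(P\sigma)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) By induction on $|\vec x|$, the case 0 being trivial. Let
$P=\all{x_1}{T_1}{P'}$. By Lemma~\ref{lem-prod}, $T_1\sigma\in\cD$, so
$\I{T_1}_\sigma=\cI(T_1\sigma)$. By the same lemma, a spine of $P\sigma$
is an element $a_1$ of this set followed by a spine of
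$P'[x_1\mapsto a_1,\sigma]\in\cD$, to which the induction hypothesis
applies.

(b) At level 0 this is Lemma~\ref{lem-spine}(a), and for $\kind$ it is
immediate. If $P=\all{\vec x}{\vec T}\type$, then by definition
$t\in\I P_\sigma$ iff $t\vec a\in\cD$ whenever
$[\vec x\mapsto\vec a,\sigma]\models\vec x:\vec T$. By (a), these
$\vec a$ are the spines of $P\sigma$.
\end{proof}

\section{Dependency pairs theorem}
\label{sec-dp}

We first recall the hypotheses of the theorem, from
\cite[Definitions~2, 6, 8 and~9]{bgh19}.

\begin{definition}[Dependency pairs]
There is a \emph{dependency pair} $f\vec l>g\vec m$ when $g$ is defined
and occurs, with exactly the arguments $\vec m$, in the right-hand side
of a rule $f\vec l\to r$.

Let $\bC$ be the set of terms $f\vec t$ such that $f$ is well declared,
$\Theta_f=\all{\vec x}{\vec T}U\in\cD$ with
$|\vec x|=|\vec t|=\ar(\Theta_f)$, and
$[\vec x\mapsto\vec t]\models\vec x:\vec T$. For $f\vec t$ and $g\vec u$
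in $\bC$, let $f\vec t\call g\vec u$ if there are a dependency pair
$f\vec l>g\vec m$ and a substitution $\theta$ such that $\vec t$ begins
with terms that reduce to $\vec l\theta$, and $\vec u$ begins with
$\vec m\theta$.
\end{definition}

Right-hand sides must be typed with a restricted use of symbols. To
treat restricted and ordinary typing together, we make the restriction a
parameter. For a set $H$ of terms, let $\vdash_H$ be defined by the
rules of Figure~\ref{fig-typ} with (fun) replaced by
\[
\text{(sym)}\ \frac{\vdash_H\Theta_g:s_g\qquad
  \Gamma\vdash_H m_i:U_i\gamma\ \text{ for all }i}
  {\Gamma\vdash_H g\vec m:V\gamma}
\]
where $g$ is well declared, $g\vec m\in H$,
$\Theta_g=\all{\vec y}{\vec U}V$ with $|\vec y|=|\vec m|$, and
$\gamma=[\vec y\mapsto\vec m]$. Taking $\Gamma$ and $\vec m$ empty gives
(fun), so $\vdash$ is included in $\vdash_\bF$.

\begin{definition}[Well-structured and accessible systems]\label{def-ws}
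Let $\succeq$ be the least quasi-order on $\bF$ with $f\succeq g$
whenever $g$ occurs in $\Theta_f$ or in the right-hand side of a rule
$f\vec l\to r$, and let $\succ$ be its strict part. Put
\[ H(f\vec l)=\{g\mid g\prec f\}\cup\{g\mid g\text{ is undefined}\}
   \cup\{g\vec m\mid f\vec l>g\vec m\}. \]
The system $\cR$ is \emph{well-structured} if:
\begin{enumerate}[(a)]
\item there is no infinite descending sequence for $\succ$;
\item $|\vec l|\le\ar(\Theta_f)$ for each rule $f\vec l\to r$;
\item $|\vec m|\le\ar(\Theta_g)$ for each dependency pair
  $f\vec l>g\vec m$;
\item each rule $f\vec l\to r$ comes with an environment $\Delta$ such
  that $\Delta\vdash_{H(f\vec l)}r:U\pi$, where
  $\Theta_f=\all{\vec x}{\vec T}U$, $|\vec x|=|\vec l|$ and
  $\pi=[\vec x\mapsto\vec l]$.
\end{enumerate}
It is moreover \emph{accessible} if, for each rule as in (d) with $f$
well declared and $\Theta_f\in\cD$, and each substitution $\tau$,
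$\pi\tau\models\vec x:\vec T$ implies $\tau\models\Delta$.
\end{definition}

As usual, the variables bound in $r$ and in the derivation of (d) are
named apart from $\FV(\vec l)$.

Condition (d) asks no more than its counterpart in \cite{bgh19}, which
is $\Delta\vdash_{f\vec l}r:U\pi$ and involves two auxiliary systems
\cite[Figure~2]{bgh19}. The system $\vdash_{\prec f}$ is $\vdash$ with
(fun) confined to the symbols $g\prec f$. The system $\vdash_{f\vec l}$
takes the rules of $\vdash$ other than (fun), adds a premise to (app)
and to (conv), and requires certain premises to be derived in
$\vdash_{\prec f}$. It introduces symbols by two special cases of (sym),
one for undefined $g$ without arguments and one for $f\vec l>g\vec m$.
In both, the first premise is derived in $\vdash_{\prec f}$, so $g$ is
well declared. Erasing the added premises thus turns a derivation in
either system into one in $\vdash_{H(f\vec l)}$. A system that is
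well-structured and accessible in the sense of \cite{bgh19} is therefore
so in ours, with the same environments.

In the three lemmas below, $\cR$ is well-structured. The first one takes
the place of the meta-theory of typing.

\begin{lemma}[Levels]\label{lem-level}
\begin{enumerate}[(a)]
\item If $\Gamma\vdash_H t:T$, then the levels of $(t,T)$ are $(0,0)$,
  $(0,1)$ or $(1,2)$.
\item The reducts of a term that has a level have the same level.
\end{enumerate}
\end{lemma}

\begin{proof}
No typing rule puts $\kind$ into a subject. By condition (d), no
right-hand side contains $\kind$, so no subject reduces to $\kind$.
Hence $A\neq\kind$ in every use of (conv).

(a) By induction on the derivation. The claim says that a subject has
level 1 if its type is $\kind$, and that otherwise it has level 0 and
its type has level 0 or 1. The cases (ax), (var), (weak) and (conv) are
now immediate. In (prod), $A$ has level 0, so the product has the level
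of $B$. In (abs) and (app), $\all xAB$ has a level by induction
hypothesis, so $A$ has level 0 and $B$ has level 0 or 1. Hence $b$, $t$
and $u$ have level 0, and the type in the conclusion has the level of
$B$. For (sym), $\Theta_g$ has level 0 or 1, and we argue as for (app),
one argument at a time.

(b) It suffices to treat level 0, which $\beta$-steps preserve. If an
instance of a rule $f\vec l\to r$ applies inside a term of level 0, then
$f$ is well declared and $\vec l$ has level 0. By (a), $\Theta_f$ has
level 0 or 1, hence so has the type $U\pi$ of condition (d). By (a)
again, $r$ has level 0, and so has its instance since
$\FV(r)\subseteq\FV(\vec l)$.
\end{proof}

\begin{definition}[Calls]
A \emph{call} is a term $g\vec a$ with $g$ well declared,
$\Theta_g\in\cD$ and $\vec a\in\cS(\Theta_g)$. It is \emph{bad} if
$g\vec a\notin X_{\Theta_g}$. Its \emph{truncation} is obtained by
keeping the first $\ar(\Theta_g)$ arguments.
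\end{definition}

By Lemmas~\ref{lem-level}(a) and~\ref{lem-char}(a), the truncation of a
call exists and belongs to $\bC$.

\begin{lemma}[Adequacy]\label{lem-adeq}
Consider a derivation of $\Gamma\vdash_H t:T$, and let
$\sigma\models\Gamma$. Suppose that no bad call has the form
$g(\vec m\theta)\vec w$ with $g\vec m\in H$ and $\theta$ differing from
$\sigma$ only at variables bound by (prod) or (abs) in the derivation.
Then $T\sigma\in\cD$ and $t\sigma\in\I T_\sigma$.
\end{lemma}

\begin{proof}
By induction on the derivation. The assumption on bad calls passes to
the premises, even if $\sigma$ is changed at the variable bound by the
last rule. All subjects and types have a level. So, once
$T\sigma\in\cD$ is known, Lemma~\ref{lem-char}(b) lets us read
$t\sigma\in\I T_\sigma$ as: $(t\sigma)\vec v\in X_T$ for every spine
$\vec v$ of $T\sigma$. We write $P$ for $\all xAB$.
\begin{description}
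\item[(ax), (var), (weak)] Sorts are in $\cD$. In (var), the induction
  hypothesis gives $A\sigma\in\I s_\sigma=\cD$, and
  $x\sigma\in\I A_\sigma$ by assumption. For (weak), use the induction
  hypothesis on $b$.

\item[(prod)] We have $A\sigma\in\cD$, and $\I A_\sigma=\cI(A\sigma)$
  since $A$ has level 0. For $a$ in this set,
  $[x\mapsto a,\sigma]\models\Gamma,x:A$, so
  $B[x\mapsto a,\sigma]\in\cD$. By Lemma~\ref{lem-prod},
  $P\sigma\in\cD$.

\item[(abs)] The second premise gives $P\sigma\in\cD$. By
  Lemma~\ref{lem-char}(a), a spine of $P\sigma$ is $a\vec v$ where
  $\theta=[x\mapsto a,\sigma]\models\Gamma,x:A$ and
  $\vec v\in\cS(B\theta)$. The first premise gives
  $(b\theta)\vec v\in X_B=X_P$. The abstraction $h=(\abs xAb)\sigma$
  terminates, because $A\sigma$ does and its body has the terminating
  instance $b\theta$. From $ha\vec v$, any steps inside $h$, $a$ and
  $\vec v$ followed by a head step lead to a reduct of
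  $(b\theta)\vec v$, which is in $X_P$. By Lemma~\ref{lem-head},
  $ha\vec v\in X_P$.

\item[(app)] We have $P\sigma\in\cD$ and $u\sigma\in\I A_\sigma$. By
  Lemma~\ref{lem-char}(a), the term
  $B[x\mapsto u]\sigma=B[x\mapsto u\sigma,\sigma]$ is in $\cD$, and each
  of its spines $\vec v$ yields a spine $(u\sigma)\vec v$ of $P\sigma$.
  So $(t\sigma)(u\sigma)\vec v\in X_P$. As $u$ has level 0,
  $X_P=X_{B[x\mapsto u]}$.

\item[(conv)] The terms $A\sigma$ and $B\sigma$ are in $\cD$ by
  induction hypothesis and are joinable, so they have the same spines.
  By Lemma~\ref{lem-level}(b), $X_A=X_B$.

\item[(sym)] The first premise gives $\Theta_g\in\cD$. Let
  $\theta=[\vec y\mapsto\vec m\sigma]$. The terms $\vec m$ and $\vec U$
  have level 0 and $\Theta_g$ is closed, so the other premises give
  $m_i\sigma\in\I{U_i\gamma}_\sigma=\cI(U_i\theta)=\I{U_i}_\theta$. By
  Lemma~\ref{lem-char}(a), $V\gamma\sigma=V\theta$ is in $\cD$, and
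  $g(\vec m\sigma)\vec v$ is a call for each of its spines $\vec v$.
  This call is not bad, so it is in $X_{\Theta_g}=X_{V\gamma}$.\qedhere
\end{description}
\end{proof}

\begin{lemma}\label{lem-bad}
If $\cR$ is accessible and $\call$ terminates, then no call is bad.
\end{lemma}

\begin{proof}
Otherwise, let $f_0$ be $\succ$-minimal among the heads of bad calls.
Among the bad calls with head $\preceq f_0$, choose one, $f\vec a$,
whose truncation is $\call$-minimal.

By Lemma~\ref{lem-head}, there are a rule $f\vec l\to r$ and a
substitution $\tau$ such that
\[ \vec a\to^*(\vec l\tau)\vec v
   \qquad\text{and}\qquad (r\tau)\vec v\notin X_{\Theta_f}. \]
Take $\Delta$, $\Theta_f=\all{\vec x}{\vec T}U$ and $\pi$ as in
condition (d). By Lemma~\ref{lem-spine}(c), $(\vec l\tau)\vec v$ is a
spine of $\Theta_f$. Since $\Theta_f$ is closed, Lemma~\ref{lem-char}(a)
gives $\pi\tau\models\vec x:\vec T$ and $\vec v\in\cS(U\pi\tau)$. By
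accessibility, $\tau\models\Delta$. Furthermore
$X_{U\pi}\subseteq X_{\Theta_f}$: either $X_{\Theta_f}=\SN$, or
$\Theta_f$ is a kind and both sets are $\cD$. So
$(r\tau)\vec v\notin X_{U\pi}$, and $r\tau\notin\I{U\pi}_\tau$ by
Lemma~\ref{lem-char}(b).

The conclusion of Lemma~\ref{lem-adeq} thus fails for
$\Delta\vdash_{H(f\vec l)}r:U\pi$ and $\tau$. Hence there is a bad call
$g(\vec m\theta)\vec w$ with $g\vec m\in H(f\vec l)$ and
$\vec l\theta=\vec l\tau$. There are three cases.
\begin{itemize}
\item $g\prec f$. Then $g\prec f_0$, against the choice of $f_0$.
\item $g$ is undefined. Then the call is not bad, by
  Lemma~\ref{lem-head}.
\item $f\vec l>g\vec m$. Then $g\preceq f\preceq f_0$. By conditions (b)
  and (c), the truncation of $f\vec a$ is related by $\call$ to that of
  $g(\vec m\theta)\vec w$, against the choice of $f\vec a$.\qedhere
\end{itemize}
\end{proof}

We obtain \cite[Theorem~11]{bgh19}, without its hypothesis that $\to$
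preserves typing.

\begin{theorem}\label{thm-dp}
Suppose that $\to$ is locally confluent, that $\cR$ is well-structured
and accessible, and that $\call$ terminates. Then every term typable in
$\lpr$ is strongly normalizing for $\to$.
\end{theorem}

\begin{proof}
Let $\Gamma\vdash t:T$. By Lemma~\ref{lem-bad}, the assumption on bad
calls in Lemma~\ref{lem-adeq} always holds. We check by induction on the
prefixes of $\Gamma$ that the identity substitution satisfies $\Gamma$.
A prefix $\Gamma',x:A$ was introduced by (var) or (weak) from
$\Gamma'\vdash A:s$. So $A\in\cD$ by Lemma~\ref{lem-adeq}, and $x$ is in
the interpretation of $A$ by Lemmas~\ref{lem-char}(b)
and~\ref{lem-head}. Now Lemma~\ref{lem-adeq} gives $T\in\cD$ and
$t\vec v\in X_T\subseteq\SN$ for every spine $\vec v$ of $T$. Since $T$
has a spine, $t\in\SN$.
\end{proof}

\section{Comparison with other proofs}
\label{sec-comp}

The statement, the interpretation and the use of an adequacy lemma all
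come from \cite{bgh19}, which builds on \cite{wahlstedt07,blanqui05}.
Three parts of the proof given there are no longer needed.

The first is the theory of candidates. In \cite{bgh19}, a notion of
neutral term is adapted to $\cR$, and Girard's conditions are checked
for $\cD$, for products, for $\cI(T)$ and for $\I T_\sigma$. Further
lemmas treat abstractions and the invariance of $\I T_\sigma$ under
reduction of $T$, reduction of $\sigma$ and substitution, the last three
under typing hypotheses (Lemma~4 and Appendix~A there). Here,
Lemma~\ref{lem-head} handles variables, abstractions and symbols alike,
and invariance is read off Lemma~\ref{lem-char}(b).

The second is the meta-theory of typing. In \cite{bgh19}, results of
\cite{blanqui01} on the correctness of types and on conversion are used,
with preservation of typing, to add premises to (app) and (conv) before
adequacy is proved. Here, $T\sigma\in\cD$ is part of the conclusion of
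Lemma~\ref{lem-adeq}, so these premises are not required. What remains
is the syntactic Lemma~\ref{lem-level}.

The third is the nesting of inductions. Lemma~10 of \cite{bgh19} is
proved by induction on $\succ$, then on the union of $\call$ with
reduction in arguments, and then on derivations, where the adequacy
argument is run again for the two auxiliary systems. Here, adequacy is
proved once, with no reference to an ordering, and the orderings serve
only to choose a bad call.

The techniques that we use instead are known. Describing computability
by sequences of arguments goes back to Tait \cite{tait67}. It is the
basis of the proofs by orthogonality of Parigot \cite{parigot97} and of
Lindley and Stark \cite{lindley05}, and was studied for rewriting by
Riba \cite{riba07}. Lemma~\ref{lem-head} is a standard argument about
perpetual reductions \cite{raamsdonk99}. Establishing the computability
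of a type together with that of its terms is usual since Martin-L\"of
\cite{martinlof75}, and levels are a coarse form of the classification
of terms in \cite{barendregt92}. Minimal counterexamples are the
original method for dependency pairs \cite{arts00}, and minimal
non-computable terms are used in the simply-typed case
\cite{kusakari07,fuhs19}. Our contribution is to combine them for
$\lpr$, through the splitting of Lemma~\ref{lem-char}(b) and the
invariant of Lemma~\ref{lem-level}.

Finally, preservation of typing does not follow from the other
hypotheses, so Theorem~\ref{thm-dp} covers strictly more systems than
the original statement.

\begin{example}
Declare $\mathtt A,\mathtt B:\type$, $\mathtt a:\mathtt A$,
$\mathtt c:\all y{\mathtt A}{\mathtt B}$ and
$\mathtt f:\all y{\mathtt B}{\mathtt B}$, and take the single rule
$\mathtt f\,(\mathtt c\,x)\to x$ with $\Delta=x:\mathtt B$. The system
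is orthogonal, hence confluent. It is well-structured and has no
dependency pair. It is accessible because $\mathtt B$ is interpreted by
$\SN$. Yet $\mathtt f\,(\mathtt c\,\mathtt a)$ has type $\mathtt B$ and
reduces to $\mathtt a$, all of whose types are convertible with
$\mathtt A$ and hence distinct from $\mathtt B$.
\end{example}

\section{Conclusion and future work}
\label{sec-conclu}

We gave a direct proof of the dependency pairs theorem for $\lpr$. Since
accessibility and the relation $\call$ are unchanged, the sufficient
conditions for them in \cite[Sections~5 and~6]{bgh19}, plain function
passing and size-change termination, apply as before. The theorem no
longer depends on the preservation of typing, which has to be checked
separately by methods that typically rely on confluence
\cite{blanqui20}.

Two questions are left open. Local confluence is still assumed on all
terms, since the interpretation is defined from normal forms, and it
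would be useful to require less. One would also like to treat recursors
on higher-order inductive types, for which base types are not
interpreted by $\SN$ \cite{blanqui05}. This would mean letting $X_T$
depend on the base type at which a spine ends.

\end{document}
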